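\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,tikz,a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dH}{d_{\mathrm{H}}}
\newcommand{\exend}{\hfill$\Diamond$}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Long-range order of the Spectre tilings]
{An elementary route to the long-range order of the Spectre tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baake, G\"ahler, Maz\'a\v{c} and Sadun computed the \v{C}ech cohomology
of the Spectre tilings and described them by regular model sets with
fractal windows. We give simpler proofs of both results. The cohomology
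comes from a graph with four vertices and one $2\times2$ determinant.
The windows come from four palindromic rules for their boundary curves.
A winding number then shows that they tile the plane, which gives
pure-point spectrum. The same rules give the Hausdorff dimension of the
boundaries. No overlap algorithm, density comparison or numerical
picture is needed.
\end{abstract}

\keywords{Spectre, Tiling cohomology, Model sets, Rauzy fractals}
\subjclass[2020]{52C23, 37B52, 55N05, 28A80}

\maketitle

\section{Introduction and earlier work}

The Spectre of Smith, Myers, Kaplan and Goodman-Strauss \cite{Spectre}
tiles the plane without its mirror image, and only non-periodically. Its
long-range order was determined by Baake, G\"ahler, Maz\'a\v{c} and
Sadun \cite{BGMS} in two main results. The first
\cite[Thm.~1]{BGMS} computes the cohomology of the tiling space, and
implies that the shape of the tiles affects the dynamics only through a
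linear map. The second \cite[Thm.~9]{BGMS} describes a self-similar
version of the tiling, called CASPr, by a regular model set. Together,
they show that Spectre tilings have pure-point spectrum.

In \cite{BGMS}, the cohomology is found from boundary and substitution
matrices of size up to $9\times9$, for each character of the rotation
group in turn. Pure-point spectrum is checked by computer with the
overlap algorithm. A second argument compares two densities, and takes
the area of the window from a picture. The dimension of the window
boundary is obtained from the orbit separation dimension \cite{BGG}.
Later accounts \cite{BGMM,BGKMM} build on these results, and we know of
no other proof of them. Other substitution systems for the Spectre
appear in \cite{Che,Smith,Tat2}, but we shall not need them.

Here we prove both results, as Theorems~\ref{thm:coho}
and~\ref{thm:model}, from the hexagon substitution of \cite{Spectre}.
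There are two simplifications. First, two of the eight edge types form a
substitution-invariant graph that carries all of the first homology.
Working relative to this graph removes the matrix calculations, and it
supplies the lattice of the cut-and-project scheme. Second, with suitable
control points, the window is a triangle with fractal sides that are
paired by rotations. Its tiling property follows from this pairing, so
no tile areas, frequencies or covolumes have to be computed.

Several ideas have earlier sources. The cell complex and the general
plan of cohomology, lift and re-projection are those of \cite{BGMS}.
Our map $M$ is a form of Ch\'eritat's linear relation between three
consecutive levels of the hierarchy \cite{Che}. He also reports
unpublished work of P.~Mostert on edge substitutions and projection
methods, which we have not seen. For the Hat, the fractal boundary is
described by an edge substitution in \cite{BGS}, and Labb\'e and
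Selinger \cite{LS} code the tilings by a partition of a torus, as we do
for the Spectre. Describing the boundary of a Rauzy fractal by a
recursive curve goes back to Dekking \cite{Dek} and to Ito and Kimura
\cite{IK}.

Section~\ref{sec:hex} recalls the substitution, and
Section~\ref{sec:coho} computes the cohomology. We lift the tiles to a
lattice in Section~\ref{sec:lift} and determine the windows in
Section~\ref{sec:win}. The spectral results follow in
Section~\ref{sec:model}.

\section{The hexagons and their substitution}\label{sec:hex}

We identify the plane with $\CC$ in the usual way. A bar always denotes
complex conjugation. Put
\[
 \xi=\exp(2\pi\mathrm{i}/6),\qquad e=\mathrm{i}/\sqrt3,\qquad
 \lambda=4+\sqrt{15},
\]
so that $\xi^2=\xi-1=-\bar\xi$, $(1-\xi^2)e=\xi$ and
$\lambda^2+1=8\lambda$.

A \emph{tile} $t$ is a regular hexagon of width $1$, with a centre
$z(t)$, an orientation $u(t)\in\{1,\xi,\dots,\xi^5\}$, and one of the
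nine types in Table~\ref{tab}. Its side $i$ faces the direction
$u(t)\xi^i$. We single out the corners $P(t)=z(t)-u(t)e$ and
$Q(t)=z(t)+u(t)e$. Let $\Omega$ be the compact space of edge-to-edge
tilings in which each label $\ell^+$ meets $\ell^-$, and $\eta$ meets
$\eta$. The centres in such a tiling form a coset of $\ZZ[\xi]$.

\begin{table}[ht]
\[
\begin{array}{c|cccccc|ccccc}
 &\multicolumn{6}{c|}{\text{label of side}}
 &\multicolumn{5}{c}{\text{child in slot}}\\
 &0&1&2&3&4&5&3&4&5&6&7\\ \hline
\Gamma&\delta^-&\beta^+&\beta^-&\alpha^-&\alpha^+&\gamma^-
 &\Phi&\Theta&\Xi&\Pi&\text{none}\\
\Delta&\alpha^+&\gamma^-&\zeta^-&\gamma^+&\beta^+&\epsilon^-
 &\Phi&\Phi&\Pi&\Xi&\Xi\\
\Sigma&\alpha^+&\gamma^-&\delta^+&\zeta^+&\beta^+&\epsilon^-
 &\Lambda&\Phi&\Pi&\Xi&\Xi\\ \hline
\Theta&\beta^+&\eta&\beta^-&\gamma^+&\beta^+&\theta^+
 &\Phi&\Phi&\Pi&\Psi&\Pi\\
\Lambda&\alpha^+&\theta^-&\beta^-&\gamma^+&\beta^+&\epsilon^-
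 &\Phi&\Phi&\Pi&\Psi&\Xi\\
\Phi&\epsilon^+&\eta&\beta^-&\gamma^+&\beta^+&\epsilon^-
 &\Phi&\Phi&\Pi&\Psi&\Psi\\ \hline
\Xi&\beta^+&\eta&\beta^-&\alpha^-&\epsilon^+&\theta^+
 &\Phi&\Phi&\Psi&\Psi&\Pi\\
\Pi&\alpha^+&\theta^-&\beta^-&\alpha^-&\epsilon^+&\epsilon^-
 &\Phi&\Phi&\Psi&\Psi&\Xi\\
\Psi&\epsilon^+&\eta&\beta^-&\alpha^-&\epsilon^+&\epsilon^-
 &\Phi&\Phi&\Psi&\Psi&\Psi
\end{array}
\]
\caption{The data of \cite[Figs.~4.2 and 5.1]{Spectre}. The children in
slots $0,1,2$ always have types $\Gamma,\Sigma,\Delta$.}\label{tab}
\end{table}

The \emph{supertile} of a tile $t$ of orientation $u$ consists of its
\emph{children} $t_0,\dots,t_7$, where $t_7$ is absent if $t$ has type
$\Gamma$. Up to a common translation, the child in \emph{slot} $j$ has
centre $\bar u d_j$ and orientation $\bar u\xi^{k_j}$, where
\[
\begin{array}{c|cccccccc}
 j&0&1&2&3&4&5&6&7\\ \hline
 d_j&-1&0&-\xi&\xi^2&1-\xi&\xi&-1-\xi&1-2\xi\\
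 k_j&0&1&5&2&0&1&4&5
\end{array}
\]
See Figure~\ref{fig}. The substitution $\sigma$ maps $t$ onto its
supertile and reverses the orientation of the plane. Sides labelled
$\alpha,\beta,\gamma,\delta,\epsilon,\zeta,\eta,\theta$ become
\emph{superedges} of $3,2,5,5,4,3,5,6$ edges. Their positions are fixed
by
\begin{equation}\label{eq:corners}
 \sigma P(t)=P(t_5)\ \text{ unless $t$ is a $\Gamma$},\qquad
 \sigma Q(t)=P(t_6)\ \text{ unless $t$ is a $\Delta$ or $\Sigma$}.
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.2,>=stealth]
 \begin{scope}[shift={(-5,-0.4)}]
  \draw (30:1)--(90:1)--(150:1)--(210:1)--(270:1)--(330:1)--cycle;
  \foreach \n in {0,...,5} \node at (60*\n:1.08) {$\n$};
  \draw[->,gray] (0,-0.95)--(0,0.95);
  \node[below] at (0,-1) {$P$};
  \node[above] at (0,1) {$Q$};
 \end{scope}
 \foreach \n/\x/\y/\ang in {0/-1/0/0,1/0/0/60,2/-0.5/-0.866/300,%
   3/-0.5/0.866/120,4/0.5/-0.866/0,5/0.5/0.866/60,%
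   6/-1.5/-0.866/240,7/0/-1.732/300}{
  \begin{scope}[shift={(\x,\y)},rotate=\ang]
   \draw (30:0.5774)--(90:0.5774)--(150:0.5774)--(210:0.5774)
     --(270:0.5774)--(330:0.5774)--cycle;
   \draw[->,gray] (0,-0.55)--(0,0.55);
   \node at (0.25,0) {$\n$};
  \end{scope}}
 \foreach \x/\y in {-0.5/1.443,-1.5/0.289,-2/-0.577,-0.5/-2.021,%
   1/-1.155,1/0.577} \fill (\x,\y) circle (1.6pt);
 \node at (-1.35,1.05) {$\alpha^-$};
 \node at (-1.9,-0.05) {$\beta^-$};
 \node at (-1.15,-1.7) {$\eta$};
 \node at (0.85,-1.95) {$\epsilon^+$};
 \node at (0.95,-0.05) {$\epsilon^-$};
 \node at (0.6,1.7) {$\epsilon^+$};
\end{tikzpicture}
\caption{A tile of orientation $1$ with its sides (left), and its
supertile with the slots (right). Arrows run from $P$ to $Q$. The dots
mark the superedges for type $\Psi$.}\label{fig}
\end{figure}

Like \cite{BGMS}, we start from two facts in
\cite[Secs.~3--5]{Spectre}.
\begin{enumerate}
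\item Spectre and Hat--Turtle tilings can be grouped locally into nine
clusters that fit together like these hexagons. Once the orientations
of the majority tiles are fixed, their spaces are thus mutually locally
derivable (MLD) with spaces obtained from $\Omega$ by changing the
shapes of the labelled edges.
\item For $T\in\Omega$, the supertiles of its tiles fit together along
superedges to form a tiling in $\Omega$. Every tiling in $\Omega$ has
exactly one decomposition of this kind.
\end{enumerate}

Let $K$ be the cell complex obtained from the $54$ prototiles by gluing
all matching sides by translations, and let $r$ be rotation by $60$
degrees. Choose homeomorphisms from the tiles to their supertiles that
respect gluing and rotation. Then $\sigma$ becomes a homeomorphism of
$\Omega$ and a cellular map of $K$, with $\sigma r=r^{-1}\sigma$. The
substitution is primitive. Indeed, every supertile contains a $\Gamma$,
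every type descends from $\Gamma$, and a $\Gamma$ has grandchildren of
type $\Gamma$ both in its own orientation and turned by $60$ degrees.

As in \cite{BGMS}, we need to know that $\sigma$ forces the border.

\begin{lemma}\label{lem:border}
The image in $K$ of a vertex, edge or tile $c$ of $T\in\Omega$
determines all tiles of $\sigma^3T$ that touch $\sigma^3c$.
\end{lemma}

\begin{proof}
It suffices to treat edges, since the vertex identifications in $K$ are
generated by those of edges. Superedges contain only the labels
$\alpha,\beta,\epsilon,\eta,\theta$. So we may assume that $c$ has one
of these five labels, and prove the claim with $\sigma^2$. Going
counterclockwise around a supertile, the tiles along such a superedge
are as follows, with their sides on it as subscripts:
\[
\begin{array}{lll}
 \alpha^+:\ \Xi_{01}\Phi_5, & \alpha^-:\ \Phi_{01}\Gamma_2,
   & \theta^+:\ \Pi_1\Phi_{501}\Sigma_5{*}_4,\\
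 \beta^+:\ \Pi_{50}, & \beta^-:\ \Gamma_3{*}_4,
   & \theta^-:\ \Psi_{501}\Delta_5\Xi_{45},\\
 \epsilon^+:\ \Psi_{501}\Phi_5,\qquad
   & \epsilon^-:\ \Phi_{01}\Sigma_5{*}_4,\qquad
   & \eta:\ \Psi_{501}\Delta_5{*}_4 .
\end{array}
\]
Here $*$ is $\Pi$ if the next superedge is $\beta^+$, and $\Psi$
otherwise. These two types agree on sides $3,4,5$. Hence the labels of
all edges that meet $\sigma c$ are determined. Those at the ends of
$\sigma c$ lie in superedges, so they are among the five. Applying the
list again gives all tiles that touch $\sigma^2c$, and each $*$ among
them is now resolved.
\end{proof}

\begin{coro}\label{cor:limit}
One has $\Omega\cong\varprojlim(K,\sigma)$, and $\Omega$ is minimal.
\end{coro}

\begin{proof}
Following \cite{AP}, send $T$ to the positions of the origin in the
tilings $\sigma^{-n}T$, viewed in $K$. This map is continuous, and onto
by compactness. By Lemma~\ref{lem:border}, the image of $T$ determines a
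tile at the origin, with the types and slots of all its ancestors. These
data for one tile determine the neighbours of all its ancestors, and
hence the same data for each adjacent tile (compare \cite{Tat1}). So
they determine $T$. Finally, by primitivity, every translation orbit
maps onto $K$ at each level, and is therefore dense.
\end{proof}

\section{Cohomology from two edge types}\label{sec:coho}

Let $R=\ZZ[r]/(r^6-1)$. For a label $\ell$, we also write $\ell$ for the
upward edge of $K$ that has the label $\ell^+$ (or $\eta$) on its left.
For a tile of orientation $1$, side $i$ contributes $r^i\ell$ to the
boundary if its label is $\ell^+$ or $\ell=\eta$, and $-r^{i+3}\ell$ if
its label is $\ell^-$. The only relation between edges is
$r^3\eta=-\eta$.

Going around the rows of Table~\ref{tab}, one finds three vertices
$p,q,s$ up to rotation, with
\[
 \alpha:p\to s,\quad \beta:s\to q,\quad \epsilon:p\to q,\quad
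 \eta:q\to q,\quad \theta:q\to s,\quad \gamma,\delta,\zeta:s\to s .
\]
Odd powers of $r$ fix no vertex, since they exchange the two kinds of
honeycomb vertices. The consecutive $\epsilon$-sides of $\Psi$ show
that $r^2$ fixes $p$ and $q$. It does not fix $s$, by
Lemma~\ref{lem:border}: the corner of a $\Gamma$ between sides $2$ and
$3$ is sent to the same corner of its child $\Gamma$, and two different
labels meet there.

Let $G\subset K$ be the graph formed by the edges of types $\epsilon$
and $\eta$. It has four vertices in a row, of types $p,q,q,p$, joined
by three $\epsilon$-edges, three $\eta$-edges and three
$\epsilon$-edges. It is invariant under $\sigma$, because
Figure~\ref{fig} gives
\begin{equation}\label{eq:edges}
 \sigma\epsilon=(r+r^2-r^5)\epsilon-\eta,\qquad
 \sigma\eta=(r+r^2-r^4-r^5)\epsilon-\eta .
\end{equation}

\begin{theorem}\label{thm:coho}
The space $\Omega$, and hence the orbit closure of any Spectre or
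Hat--Turtle tiling, has $\check H^1(\Omega,\ZZ)=\ZZ^4$ and
$\check H^2(\Omega,\ZZ)=\ZZ^{10}$.

On $\check H^1(\Omega,\CC)=\CC^4$, the rotation $r$ has the eigenvalues
$\xi$ and $\xi^5$, each twice. On each of its two eigenspaces,
$\sigma^2$ has the eigenvalues $4\pm\sqrt{15}$. On
$\check H^2(\Omega,\CC)=\CC^{10}$, the rotation has the eigenvalues
$1,-1,\xi,\xi^5$ twice and $\xi^2,\xi^4$ once.
\end{theorem}

\begin{proof}
\emph{Relative homology.} The chain groups of $(K,G)$ are free over
$R$, and $\partial\beta$ generates the one in degree $0$. Starting from
$\beta$, the boundaries of $\Psi,\Phi,\Xi,\Delta,\Sigma$ introduce
$\alpha,\gamma,\theta,\zeta,\delta$ one at a time, each on a single
side. So these five tiles and the lower cells span an acyclic complex.
Hence $H_1(K,G)=0$, and $H_2(K,G)$ has an $R$-basis
$Z_\Gamma,Z_\Pi,Z_\Theta,Z_\Lambda$, where $Z_\tau$ is $\tau$ plus a
combination of the five tiles. Table~\ref{tab} gives
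\[
 Z_\Theta=\Theta-\Phi-\Xi+\Psi,\qquad
 Z_\Lambda=\Lambda-\Phi-\Pi+\Psi,\qquad
 Z_\Pi=\Pi+r^5(\Xi-\Psi).
\]
The first two cancel in every column of the table. Their span $Y$ is
thus killed by both $\partial$ and $\sigma$. For the third, we have
$\partial\Pi=(r^4-r^2)\epsilon-r^5\beta-r^4\theta$ and
$\partial(\Xi-\Psi)=(r^2-1)\epsilon+\beta+r^5\theta$, so
\[
 \partial Z_\Pi=r(1-r^2)(1-r+r^2)\,\epsilon .
\]

\emph{Degree one.} Let $x$ assign to each edge its vector in the plane.
This is a cocycle on $K$, and therefore so is
\[
 \psi=\bigl(x,\ \overline{x\circ\sigma}-3\xi x\bigr),
\]
with values in $\CC^2$ and $\psi\circ r=\xi\psi$. From \eqref{eq:edges},
we get $x(\sigma\epsilon)=3\bar\xi\bar e$ and
$x(\sigma\eta)=(3\bar\xi-\xi)\bar e$. Hence
\begin{equation}\label{eq:psi}
 \psi(\epsilon)=(e,0),\qquad \psi(\eta)=(e,\xi^2e).
\end{equation}
Using \eqref{eq:edges} once more for the second coordinate, we obtain
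\begin{equation}\label{eq:M}
 \psi\circ\sigma=M\circ\psi\ \text{ on $G$},\qquad\text{where}\quad
 M(z,m)=(3\bar\xi\bar z+\bar m,\ \xi^2\bar z).
\end{equation}

Every cycle in $G$ has the form $(1-r^2)(a\epsilon+b\eta)$ with
$a,b\in R$, and $\psi$ sends it to $a(\xi)(\xi,0)+b(\xi)(\xi,-1)$.
These values fill $\ZZ[\xi]^2$. The value is $0$ only if $1-r+r^2$
divides $a$ and $b$. Since $(1+r^3)\eta=0$, the kernel of $\psi$ on
$H_1(G)$ is thus $R\,\partial Z_\Pi$. This kernel dies in $H_1(K)$,
the map $H_1(G)\to H_1(K)$ is onto, and $\psi$ factors through it.
Consequently,
\[
 \psi:H_1(K)\xrightarrow{\ \cong\ }\ZZ[\xi]^2
 \qquad\text{and}\qquad
 \partial H_2(K,G)=R\,\partial Z_\Pi\cong R/(1+r+r^2).
\]
By Corollary~\ref{cor:limit}, $\check H^*(\Omega)$ is the direct limit
of $H^*(K)$ under $\sigma$. As $M$ is bijective on $\ZZ[\xi]^2$, we get
$\check H^1(\Omega,\ZZ)=H^1(K,\ZZ)=\ZZ^4$. Moreover,
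$\check H^1(\Omega,\CC)$ is the space of real-linear maps
$\CC^2\to\CC$. Put
\[
 \kappa_\pm=\tfrac13(1+\xi\lambda^{\pm1}),\qquad
 \pi_\pm(z,m)=\kappa_\pm z+m .
\]
Then
\begin{equation}\label{eq:kappa}
 |\kappa_\pm|^2=\lambda^{\pm1},\qquad
 3\kappa_\pm=1+\xi|\kappa_\pm|^2,\qquad
 \pi_\pm\circ M=\kappa_\pm\overline{\pi_\pm}.
\end{equation}
So $\pi_\pm$ and $\overline{\pi_\pm}$ form a basis of eigenvectors. The
eigenvalues are $\xi$ and $\bar\xi$, respectively, for $r$, and
$\lambda^{\pm1}$ for $\sigma^2$.

\emph{Degree two.} Map $2$-chains to $R^2$ by sending $\Gamma$ to
$(1,0)$ and all other types to $(0,1)$. This kills $Y$, sends $Z_\Pi$
to $(0,1)$, and sends $Z_\Gamma$ to a vector with first entry $1$. It
therefore identifies $H_2(K,G)/Y$ with $R^2$, and we have an exact
sequence
\begin{equation}\label{eq:exact}
 0\longrightarrow H_2(K)/Y\longrightarrow R^2\longrightarrow
 R/(1+r+r^2)\longrightarrow0 .
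\end{equation}
Up to sign, $\sigma$ acts on $R^2$ as $r\mapsto r^{-1}$ followed by
$\left(\begin{smallmatrix}1&1\\ \nu&\nu+r^5\end{smallmatrix}\right)$,
where $\nu=r^{k_1}+\dots+r^{k_6}$. The determinant $r^5$ is a unit. So
$\sigma$ is an automorphism of the group $R^2\cong\ZZ^{12}$, and hence
of its invariant direct summand $H_2(K)/Y\cong\ZZ^{10}$. Since $H_1(K)$
is free and $\sigma Y=0$, the group $\check H^2(\Omega,\ZZ)$ is the dual
of $H_2(K)/Y$. By \eqref{eq:exact}, its characters are those of two
regular representations, with one $\xi^2$ and one $\xi^4$ removed.
\end{proof}

\section{Lifting the tiles}\label{sec:lift}

A \emph{lift} of $T\in\Omega$ is a function from its vertices to
$\CC^2$ with increments $\psi$. We denote it by $\psi$ as well. It is
unique up to a constant. Since $H_1(K,G)=0$, the identity \eqref{eq:M}
holds on every path between vertices of types $p$ or $q$. We can thus
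choose lifts of all $\sigma^nT$, $n\in\ZZ$, so that
$\psi(\sigma v)=M\psi(v)$ at these vertices.

For a tile $t$ of orientation $u$, define
\[
 \psi(t)=\begin{cases}
  \psi(P(t))+ue\,(1,-\xi),&\text{unless $t$ is a $\Gamma$},\\
  \psi(Q(t))-ue\,(1,\xi^2),&\text{unless $t$ is a $\Delta$ or $\Sigma$}.
 \end{cases}
\]
The two lines agree when both apply. For $\Phi$ and $\Psi$, the path
from $P$ to $Q$ along sides $5,0,1$ has the value $ue\,(2,-1)$ by
\eqref{eq:psi}, and the other four types share sides $2,3,4$ with one
of these two. The first coordinate of $\psi(t)$ is $z(t)$, up to a
constant.

\begin{lemma}\label{lem:child}
The children of a tile $t$ of orientation $u$ satisfy
\[
 \psi(t_j)=M\psi(t)+\bar u\,(d_j,b_j),\qquad\text{where $b_0=1$ and
 $b_1=\dots=b_7=0$}.
\]
\end{lemma}

\begin{proof}
By rotation, we may take $u=1$. By \eqref{eq:corners}, the formula holds
for one child:
\begin{align*}
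 \psi(t_5)-M\psi(t)&=\xi e\,(1,-\xi)-M(e,-\xi e)=(\xi,0)
   &&\text{if $t$ is not a $\Gamma$},\\
 \psi(t_6)-M\psi(t)&=\xi^4e\,(1,-\xi)+M(e,\xi^2e)=(-1-\xi,0)
   &&\text{if $t$ is a $\Gamma$}.
\end{align*}
It remains to compare the second coordinates $m_j$ of the $\psi(t_j)$,
which we do in Figure~\ref{fig}. For $(i,j)=(6,2),(7,4),(4,1),(5,3)$,
we have $Q(t_i)=P(t_j)$ and $u(t_j)=\xi u(t_i)$, so $m_i=m_j$. For
$(i,j)=(2,7),(1,5)$, the orientations agree and two $\epsilon$-edges
join $P(t_i)$ to $P(t_j)$, so again $m_i=m_j$. The resulting equality
$m_2=m_4$ also holds when $t_7$ is absent, since the path from $P(t_2)$
to $P(t_4)$ labelled $\epsilon,\alpha,\beta$ is present in all
supertiles. Finally, $Q(t_0)=Q(t_3)$ gives
$m_0-m_3=(\xi^4-\xi^2)e=1$.
\end{proof}

From now on, write $\kappa=\kappa_-$, and define the contractions
\[
 f_j(y)=\xi^{-k_j}(\kappa\bar y+\kappa d_j+b_j),\qquad 0\le j\le7 .
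\]
The \emph{address} $j_0j_1\dots$ of a tile $t$ lists the slots of $t$,
of its parent, and so on. Put
\[
 y(t)=\lim_{n\to\infty}f_{j_0}f_{j_1}\cdots f_{j_n}(0).
\]
This is bounded, depends continuously on the tiling, and satisfies
$y(t_j)=f_j(y(t))$.

\begin{prop}\label{prop:lift}
Every $T\in\Omega$ has a lift with
\begin{equation}\label{eq:lift}
 \psi(t)=\bigl(z(t),\ u(t)y(t)-\kappa z(t)\bigr)
 \qquad\text{for all $t\in T$}.
\end{equation}
These points lie in a single coset $[T]$ of $\ZZ[\xi]^2$, and
$\pi_-\psi(t)=u(t)y(t)$.
\end{prop}

\begin{proof}
For any lift, let $\omega(t)=u(t)y(t)-\pi_-\psi(t)$. By
Lemma~\ref{lem:child} and \eqref{eq:kappa}, we have
$\omega(t_j)=\kappa\,\overline{\omega(t)}$. The $n$th ancestors of
adjacent tiles $t,t'$ are equal or adjacent, so
$\omega(t)-\omega(t')=O(|\kappa|^n)$ for all $n$. Thus $\omega$ is
constant on $T$, and adding a constant to the lift gives
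\eqref{eq:lift}. The first coordinates of the $\psi(t)$ lie in one coset
of $\ZZ[\xi]$. So do the second ones, by Lemma~\ref{lem:child} applied
to the parents.
\end{proof}

A \emph{shape change} replaces the edge vectors by new ones that depend
only on a bounded neighbourhood of the edge, and produces
combinatorially equivalent tilings. It defines a class in
$\check H^1(\Omega,\CC)$. Two such cocycles have the same class exactly
when they differ by the coboundary of a locally determined function on
the vertices \cite{CS}.

\begin{theorem}\label{thm:shape}
Any tiling space obtained from $\Omega$ by a shape change is
topologically conjugate to a linear image of $\Omega$. If the shape
change commutes with $r$, the linear map is a rotation followed by a
rescaling.
\end{theorem}

\begin{proof}
By the proof of Theorem~\ref{thm:coho}, the class is that of
$F\circ\psi$ for a real-linear $F:\CC^2\to\CC$. We can thus place the
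deformed copy of $T$ so that, up to a locally determined offset, each
tile $t$ sits at
\begin{equation}\label{eq:shape}
 F\psi(t)=F_1z(t)+F\bigl(0,u(t)y(t)\bigr),\qquad
 \text{where } F_1z=F(z,-\kappa z).
\end{equation}
The second term is bounded and the deformed tiles cover the plane, so
$F_1$ is invertible. This placement is continuous in $T$ and turns
translation by $a$ into translation by $F_1a$. In particular, it yields
all deformed tilings. It is injective because the deformed tiling
determines $u(t)$, $y(t)$ and the offsets, and hence $z(t)$. If the
shape change commutes with $r$, then $F$ and $F_1$ are complex linear.
\end{proof}

When the new edge vectors form a cocycle on $K$, as they do for the
Spectre and Hat--Turtle clusters and for CASPr, the offset of a tile
depends only on its type and orientation.

\section{The windows and their boundaries}\label{sec:win}

Call a word or sequence in $0,\dots,7$ \emph{admissible} if it does not
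contain $70$. By compactness, the addresses are exactly the admissible
sequences. Let $W$ be the compact set of all values $y(t)$. Let $W_\tau$
be the set of values on tiles of type $\tau$, and $W'$ the set of values
on tiles not of type $\Gamma$. Then $(W,W')$ is the unique pair of
non-empty compact sets with
\begin{equation}\label{eq:IFS}
 W=f_0W\cup W',\qquad W'=f_1W\cup\dots\cup f_6W\cup f_7W' .
\end{equation}
Likewise, $W_\tau$ is the union of the sets $f_jW_{\tau'}$ for which
$\tau'$ has a child $\tau$ in slot $j$. The $W_\tau$ are thus the Rauzy
fractals of the substitution. For an admissible word $J$, let $W[J]$ be
the set of values on addresses that start with $J$. It equals $f_JW'$
if $J$ ends in $7$, and $f_JW$ otherwise, where $f_J$ is the
corresponding composition.

Let $\cG$ be the group of maps $y\mapsto\xi^ky+a$ with $a\in\ZZ[\xi]$.
The triangle $U$ with vertices $0$, $1/(1+\xi)$, $1$ is a fundamental
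domain for $\cG$. Its sides are paired by the rotations
\[
 h(y)=1-y\qquad\text{and}\qquad g(y)=1-\xi y
\]
of orders $2$ and $3$. We shall see that $W$ arises from $U$ by bending
the sides. The values
\[
\begin{array}{c|cccccccc}
 j&0&1&2&3&4&5&6&7\\ \hline \rule{0pt}{2.6ex}
 f_j(0)/\kappa&\kappa^{-1}-1&0&\bar\xi&1&\bar\xi&1&1+\bar\xi&1+\bar\xi\\
 f_j(1)/\kappa&\kappa^{-1}&\bar\xi&1&\bar\xi&1+\bar\xi&1+\bar\xi&1&2
\end{array}
\]
together with the $k_j$ show that the same rotations relate the pieces
of $W$:
\begin{equation}\label{eq:pairs}
\begin{gathered}
 f_3=f_2h,\qquad f_6=f_5h,\\
 f_2=f_1g,\qquad f_7=f_5g,\qquad
 f_4=f_3g,\qquad f_6=f_4g,\qquad f_3=f_6g .
\end{gathered}
\end{equation}

We now construct the sides. A \emph{path} is a continuous map from a
compact time interval to $\CC$. It starts at $0$ unless it is given as
a part or an image of another path. We write $X\cdot X'$ for $X$
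followed by a translate of $X'$. Let $X^*$ be $X$ run backwards and
turned by $180$ degrees, so that $(X\cdot X')^*=X'^*\cdot X^*$. Let
$\varphi(X)$ be the path $\kappa\bar X$, run $\vartheta=\sqrt2+\sqrt3$
times as fast. Consider the equations
\begin{equation}\label{eq:paths}
\begin{aligned}
 A&=\varphi(C\cdot D\cdot C\cdot D\cdot C),\qquad
   &C&=\varphi(A\cdot\bar\xi B\cdot A),\\
 B&=\varphi(C\cdot D\cdot C),&D&=\varphi(\xi A).
\end{aligned}
\end{equation}
Since $3\kappa=1+\xi|\kappa|^2$, they are consistent with the endpoints
$1$, $1-\kappa$, $1-\bar\xi\kappa$, $\bar\xi\kappa$ for $A,B,C,D$. After
two steps, the numbers of copies of $A,B$ in $A,B$ form the matrix
$\left(\begin{smallmatrix}8&3\\5&2\end{smallmatrix}\right)$. Its leading
eigenvalue is $5+2\sqrt6=\vartheta^2$, so there are consistent positive
durations as well. On paths with these endpoints and durations,
\eqref{eq:paths} contracts the supremum distance by $|\kappa|$, and so
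has a unique solution. Each of the four paths consists of
$O(\vartheta^n)$ parts of diameter $O(\lambda^{-n/2})$. Its Hausdorff
dimension is thus at most
\[
 \dH=\frac{\log(5+2\sqrt6\,)}{\log(4+\sqrt{15}\,)}<2 .
\]

The right-hand sides of \eqref{eq:paths} are palindromes. By uniqueness,
$X^*=X$ for all four paths. In particular, \emph{$hA$ is $A$ run
backwards}. The second path from $0$ to $1$ that we need is
$E=D\cdot C$. Since $A=B\cdot\varphi(E)$, we have
\[
 E=\varphi(\xi A\cdot A\cdot\bar\xi B\cdot A)
  =H\cdot\varphi^2(E)\cdot\xi H^*,\qquad
 \text{where } H=\varphi(\xi A\cdot B).
\]
Iteration splits $E$ into two halves $S$ and $S'$, where
$S=H\cdot\varphi^2(H)\cdot\varphi^4(H)\cdots$ and $S'$ is a translate
of $\xi S^*$. Thus $S$ ends at $1/(1+\xi)$, and \emph{$gS$ is $S'$ run
backwards}.

The image $f_jX$ is a translate of $\varphi(\xi^{k_j}X)$, and we run it
at that speed. Then $A=B\cdot f_0E$, and $S'=S''\cdot f_0A$ for an
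initial part $S''$ of $S'$. We claim that
\begin{equation}\label{eq:split}
 E=f_1A\cdot f_4A\cdot f_7B\cdot f_0A,\qquad
 A=f_1S\cdot f_2S'\cdot f_5S\cdot f_7S''\cdot f_0E,
\end{equation}
where all parts are already in position. The first identity is the
formula for $E$ above, with the positions given by the table of values.
For the second, note that $C\cdot D=E^*=\xi S\cdot\bar\xi S'$. So
$f_1S\cdot f_2S'$ and $f_5S\cdot f_7S'$ are the copies of
$\varphi(C\cdot D)$ from $0$ to $\kappa$ and from $\kappa$ to $2\kappa$.
The final part $\varphi(D)$ of the latter is $f_7f_0A$. Removing it and
appending $f_0E$, the copy of $\varphi(D\cdot C)$ that ends at $1$,
gives $A$.

\begin{prop}\label{prop:tile}
The sets $W$ and $W'$ are the closures of their interiors, and
$\partial W\subseteq A\cup E$. The images of $W$ under $\cG$ tile the
plane. For each $n$, the sets $W[J]$ with $J$ of length $n$ tile $W$.
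All overlaps have measure zero.
\end{prop}

\begin{proof}
Let $w(y)$ be the winding number of the loop $E-A$ about $y$. It is
defined, integer valued and locally constant off the null set
$A\cup E$. It is also integrable. To see this, iterate \eqref{eq:paths}
starting from straight segments. Step $n$ replaces $O(\vartheta^n)$
segments of length $O(\lambda^{-n/2})$ by at most five segments each. It
changes the winding number by $O(\vartheta^n\lambda^{-n})$ in $L^1$,
which is summable.

Let $w_S$ and $w_A$ be the winding numbers of $S$ and $A$, closed up by
their chords. The two symmetries give
$w=1_U+w_S-w_S\circ g^{-1}-w_A$ and $w_A\circ h=-w_A$. Hence
\begin{equation}\label{eq:sum}
 \sum_{k\in\cG}w\circ k=1\ \text{ a.e.}
 \qquad\text{and}\qquad \int w=\operatorname{area}(U)>0 .
\end{equation}

Next, we add up the images of $A$ and $E$ as chains. A relation
$f_j=f_ih$ in \eqref{eq:pairs} cancels $f_iA$ against $f_jA$. A relation
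$f_j=f_ig$ cancels $f_iS'$ against $f_jS$. By \eqref{eq:split}, what
remains is
\[
 \sum_{j=0}^7f_jA=E+f_7f_0E,\qquad \sum_{j=0}^7f_jE=A+f_7f_0A .
\]
Subtract, and recall that each $f_j$ reverses orientation. With
$w'=w-w\circ f_0^{-1}$, we obtain
\begin{equation}\label{eq:w}
 w=w\circ f_0^{-1}+w',\qquad
 w'=\sum_{j=1}^6w\circ f_j^{-1}+w'\circ f_7^{-1},
\end{equation}
and $\int w'=(1-\lambda^{-1})\int w>0$.

These equations force $w,w'\ge0$. Indeed, $n$ iterations write either
function as a sum of copies of $w$ and $w'$, shrunk by $\lambda^{-n/2}$
and indexed by admissible words. There are $O(\lambda^n)$ such words,
since $\lambda$ is the leading eigenvalue of
$\left(\begin{smallmatrix}1&1\\6&7\end{smallmatrix}\right)$. So the
$L^1$-norms of the copies have a bounded sum, and each copy has positive
integral. Integrate against a continuous $\rho\ge0$, and replace $\rho$
on the support of each copy by one of its values there. The result is
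non-negative, and the total error tends to $0$.

The essential supports of $w$ and $w'$ therefore satisfy
\eqref{eq:IFS}, so they are $W$ and $W'$. By \eqref{eq:sum}, we have
$0\le w'\le w\le1$. Thus $W$ is the closure of the open set $\{w=1\}$,
its boundary lies in $A\cup E$, and $w=1_W$ a.e. The same holds for
$W'$, with $f_0A\cup f_0E$ added to the curves. Now \eqref{eq:sum} and
\eqref{eq:w} are the tiling statements.
\end{proof}

\begin{prop}\label{prop:dim}
Each $W_\tau$ is the closure of its interior, and its boundary has
Hausdorff dimension $\dH$. The nine sets $W_\tau$ tile $W$.
\end{prop}

\begin{proof}
We first show that every non-trivial part of $A$ or $E$ has dimension
$\dH$. In \eqref{eq:split}, each of these two paths consists of images
of parts of the other, and no $f_j$ is used twice. Iterating, we assign
a sequence $j_0j_1\dots$ to all but countably many times. It is
admissible, since $B$ and $S''$ stop before the parts with index $0$.
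The times with a given prefix $J$ of length $n$ have measure
$O(\vartheta^{-n})$, and the path maps them into $W[J]$. By
Proposition~\ref{prop:tile} and an area count, a disc of radius
$\lambda^{-n/2}$ meets boundedly many of these $W[J]$. So the time spent
in a disc of radius $\varrho$ is $O(\varrho^{\dH})$. The mass
distribution principle gives the lower bound $\dH$.

This argument also shows $A\cup E\subseteq W$. Each point of $A\cup E$
lies in $hW$, $gW$ or $g^{-1}W$ as well, so $\partial W=A\cup E$.

By Table~\ref{tab}, the type of a tile in a slot $i\ne7$ is determined
by $i$ and the slot of its parent. Hence an address prefix
$J=7\cdots7\,i\,j$ with $i\ne7$, and possibly no initial $7$, determines
the type. These $W[J]$ have disjoint interiors, cover $W$ except
possibly for the fixed point of $f_7$, and accumulate only there. Apart
from that point, each $W_\tau$ is a union of some of them. So the
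$W_\tau$ tile $W$, have interior points, and have boundaries of
dimension at most $\dH$. Every point of $W_\tau$ lies in arbitrarily
small sets $f_JW_{\tau'}\subseteq W_\tau$, so the interior is dense.

The windows of $\Gamma,\Sigma,\Delta,\Lambda,\Theta$ are $W[0]$, $W[1]$,
$W[2]$, $W[31]$, $W[40]$, which are similar to $W$. Those of
$\Phi,\Pi,\Xi,\Psi$ contain $W[30]$, $W[60]$, $W[61]$, $W[64]$,
respectively. By \eqref{eq:split} and \eqref{eq:pairs}, the first of
these contains a part of $f_3A\subseteq W[2]=W_\Delta$. The other three
contain parts of
$f_6E\subseteq W[3]\cup W[4]=W_\Theta\cup W_\Lambda\cup W_\Phi$. Each
such part lies in two different windows, hence in their boundaries.
\end{proof}

\section{The Spectre as a re-projected model set}\label{sec:model}

The CASPr tilings are given by a rotation-equivariant cocycle on $K$
with the values $\bar\xi+\lambda$ on $\epsilon$ and $1+2\xi+\lambda$ on
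$\eta$ \cite[Sec.~4]{BGMS}. By \eqref{eq:psi}, it agrees on $G$ with
$c\,\pi_+\circ\psi$, where $c=3\bar\xi/e$. Its class is thus
$F=c\,\pi_+$, and all return vectors lie in
\[
 L=c\,\pi_+\bigl(\ZZ[\xi]^2\bigr)
  =(1-2\xi)\bigl((\bar\xi+\lambda)\ZZ[\xi]+3\,\ZZ[\xi]\bigr).
\]
This is the module $L$ of \cite{BGMS}. Let $\star$ be the field
automorphism with $\xi\mapsto\bar\xi$ and $\lambda\mapsto\lambda^{-1}$.
It sends $c\,\pi_+(v)$ to $\overline{c\,\pi_-(v)}$ for
$v\in\ZZ[\xi]^2$. In the coordinates
$(c\,\pi_+,\overline{c\,\pi_-})$, the lattice $\ZZ[\xi]^2$ therefore
becomes $\cL=\{(x,x^\star):x\in L\}$. Let $\cL^*$ be its dual, and
$L^\circledast$ the projection of $\cL^*$ to the first factor. Since
$(\bar\xi+\lambda)^\star=9-(\bar\xi+\lambda)$, we have $L^\star=L$, so
the projection to the second factor gives the same module.

\begin{theorem}\label{thm:model}
Mark control points for some or all of the $54$ prototiles, in such a
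way that the control points of a given CASPr tiling lie in $L$. Those of
type $\tau$ and orientation $u$ then form a full-density subset of a
regular model set $\{x\in L:x^\star\in V_{\tau,u}\}$. The window
$V_{\tau,u}$ is the closure of their $\star$-images. It is similar to
the Rauzy fractal $W_\tau$, and its boundary has Hausdorff dimension
$\dH$.

The diffraction is pure point, with Fourier module $L^\circledast$. The
translation action on the CASPr tiling space is strictly ergodic, and
has pure-point spectrum $L^\circledast$ with continuous eigenfunctions.
\end{theorem}

\begin{proof}
For $T\in\Omega$, let $X_{\tau,u}$ be the set of points \eqref{eq:lift}
of the tiles of type $\tau$ and orientation $u$. We claim that
\begin{equation}\label{eq:model}
 \{v\in[T]:\pi_-(v)\in u\operatorname{int}W_\tau\}
 \ \subseteq\ X_{\tau,u}\ \subseteq\
 \{v\in[T]:\pi_-(v)\in uW_\tau\}.
\end{equation}
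The second inclusion is Proposition~\ref{prop:lift}. For the first, let
$t$ be the tile centred at the first coordinate of $v$, and let $\tau'$
be its type. Then $v=\psi(t)+(0,a)$ with $a\in\ZZ[\xi]$, so
$\pi_-(v)\in u(t)W_{\tau'}+a$. Propositions~\ref{prop:tile}
and~\ref{prop:dim} force $a=0$, $u(t)=u$ and $\tau'=\tau$.

By \eqref{eq:shape}, the control points in question form a translate of
$c\,\pi_+(X_{\tau,u})$. So \eqref{eq:model} describes them, with a
translate of $\overline{cuW_\tau}$ as the window. The group
$\pi_-(\ZZ[\xi]^2)$ contains $\ZZ[\xi]+\lambda^{-1}\ZZ[\xi]$, and is
thus dense in $\CC$. Hence the $\star$-images of the control points are
dense in the window. Its boundary is a null set, so the points that
project into the boundary have density zero, by uniform distribution
\cite{Moody}. They do not affect the diffraction. A regular model set
for $\cL$ has pure-point diffraction with Fourier module
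$L^\circledast$ \cite[Thm.~9.4]{TAO}.

By \eqref{eq:lift}, the map $T\mapsto[T]$ from $\Omega$ to the torus
$\CC^2/\ZZ[\xi]^2$ is continuous. It turns translations into the linear
flow along $\ker\pi_-$. This flow has dense orbits, so it is uniquely
ergodic and the map is onto. For almost every coset, no point projects
into the boundary of any $uW_\tau$, and then \eqref{eq:model} recovers
$T$ from $[T]$. Thus $\Omega$ has a unique invariant probability
measure, and the map is a measurable isomorphism. The characters of the
torus give a basis of continuous eigenfunctions, and minimality is
Corollary~\ref{cor:limit}.

Theorem~\ref{thm:shape} transfers all this to CASPr. There, the torus is
$\CC^2/\cL$, and translation by $a$ acts by adding $(a,0)$. Hence the
group of eigenvalues is $L^\circledast$.
\end{proof}

\begin{remark}
The five colours in \cite[Thm.~9]{BGMS} belong to the clusters
$\Delta+\Gamma+\Sigma$, $\Lambda+\Theta$, $\Pi+\Xi$ and the tiles $\Phi$,
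$\Psi$, with control points in one coset of $L$. After a translation,
this is the case of Theorem~\ref{thm:model} in which the types
$\Gamma,\Theta,\Xi,\Phi,\Psi$ are marked. The $30$ subwindows of
\cite{BGMS} are the corresponding sets $V_{\tau,u}$. \exend
\end{remark}

\begin{coro}
Consider the Spectre tilings, the Hat--Turtle tilings, or any tilings
obtained from $\Omega$ by changing the shapes of the labelled edges.
Each is MLD with a translate of a coloured point set
$\{F_+(x)+F_-(x^\star)\}$, where $x$ runs through the control points of
all tiles of a CASPr tiling, $F_\pm$ are real linear, and $F_+$ is
invertible. The tiling space is strictly ergodic, has pure-point
spectrum with continuous eigenfunctions, and has pure-point diffraction.
\end{coro}

\begin{proof}
Write the class $F$ of the shape change in the coordinates
$(c\,\pi_+,\overline{c\,\pi_-})$, and use the points \eqref{eq:shape},
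coloured by type and orientation. The map $F_+$ is invertible because
$F_1$ is. The dynamical claims follow from Theorems~\ref{thm:shape}
and~\ref{thm:model}. For a uniquely ergodic system, pure-point dynamical
spectrum implies that every tiling has pure-point diffraction \cite{BL}.
\end{proof}

\end{document}
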